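# How much memory do real-time encoders need? Multi-terminal coding beyond conditional independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayyar and Teneketzis showed that optimal real-time encoders need only store a fixed number of real numbers, provided their sources are conditionally independent and the receiver keeps a separate finite memory for each channel. We show that a fixed number of *bits* comes within ε of the optimal average distortion at every horizon. We allow any memoryless multiple-access channel and coupled or unlimited receiver memory, and we replace conditional independence by a condition on the zeros of the transition kernel. For a broad subclass we find the sharp worst-case order, Θ(1/ε) bits. We also confirm their expectation that neither hypothesis can be removed from their exact theorem. With no condition on the source, memory linear in the horizon can be needed even for approximate optimality, and no algorithm can approximate the optimal distortion.

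## 1. Model and results

### 1.1 Model

All alphabets are finite. The source consists of a static variable $A$ and a process $X_t=(X^0_t,X^1_t,\dots,X^n_t)$. Given $A=a$, the process is a time-homogeneous Markov chain with kernel $P_a$. The law of $(A,X_1)$ is arbitrary. Encoder $i\ge1$ observes $X^i_t$ and causally chooses a symbol $Z^i_t\in\mathcal Z^i$. The coordinate $X^0$ is hidden and may be absent.

A memoryless channel without feedback turns $Z_t=(Z^1_t,\dots,Z^n_t)$ into $Y_t$. It is *noiseless* if $Y_t=Z_t$ and every $|\mathcal Z^i|\ge2$. The receiver computes $\hat X_t$ from $Y_t$ and its memory, and then updates its memory. Its architecture is one of the following:

- *separated*: one finite register for each encoder's channel, updated from that channel's output only;
- *coupled*: one finite register, updated from all of $Y_t$;
- *perfect*: it remembers all channel outputs.

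The distortion is $\rho(A,X_t,\hat X_t)\in[0,1]$. The channel and distortion are time-invariant unless stated otherwise. A code consists of the encoding, decoding and memory-update rules, all of which may depend on $t$. Let $V_T$ be the least total expected distortion over $T$ steps.

A *$B$-bit encoder* has the form
$$(Z^i_t,S^i_t)=f^i_t(X^i_t,S^i_{t-1}),\qquad S^i_t\in\{0,1\}^B,$$
with a fixed initial state. Let $V_T^B$ be the optimum with $B$-bit encoders, and put
$$B(\varepsilon)=\min\{B:\ V_T^B\le V_T+\varepsilon T\ \text{ for all }T\}.$$

Randomness independent of the source and channel can be fixed at its best value and built into the rules. We may therefore use it in constructions at no cost in memory. The letter $C$ denotes constants depending only on the source.

### 1.2 Previous results

Nayyar and Teneketzis [1] consider separate channels with independent noise, under two assumptions.

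- **A1.** The coordinate $X^0$ is absent, and the encoders observe independent Markov chains given $A$.
- **A2.** The receiver is separated.

Their Theorem 1 says that an optimal encoder need only use its current observation and its posteriors on $A$ and on its register at the receiver. These posteriors can take more and more values as $T$ grows, so the theorem does not bound $B(\varepsilon)$.

For noiseless channels and a perfect receiver, their Theorem 5 gives an infinite-dimensional statistic, which they expect to admit good finite-memory approximations. They also write (§III-D): "It appears that in the absence of the assumptions mentioned above, the optimal encoders should remember all their past information."

The closest other results I know are these.

- Yüksel [2] proved that memoryless encoders are optimal for correlated sources that are i.i.d. in time. For Markov sources with feedback, he gave a two-step counterexample to one natural statistic.
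- Wood, Linder and Yüksel [3] proved $O(1/T)$ convergence to the long-run optimum and, for a stationary source, ε-optimality of codes of period $O(1/\varepsilon)$. They assume one encoder, an irreducible aperiodic source, and a channel that is noiseless or has feedback. The finite-state approximations in [4, 5] also concern one encoder and such channels.
- Mahajan and Teneketzis [6] gave a dynamic program for one encoder without feedback, with memory sizes fixed in advance.
- Madani, Hanks and Condon [7] proved that long-run values of partially observed control problems cannot be approximated. There the actions control the hidden state, whereas a source here is uncontrolled.

### 1.3 New results

Say that the source has **product support** if, for each $a$, there are directed graphs $G_a^0,\dots,G_a^n$ such that
$$P_a(x,x')>0\iff (x^i,x'^i)\text{ is an edge of }G^i_a\text{ for every }i.$$
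This includes every source above that satisfies A1, even a reducible or periodic one. It includes all strictly positive kernels, however strongly the observations are correlated. It also includes any hidden Markov chain observed through strictly positive, possibly correlated, noise.

**Theorem 1 (bounded memory).** *Suppose the source has product support. For every channel and each receiver architecture, $B(\varepsilon)<\infty$ for all $\varepsilon>0$. Moreover, $J=\lim V_T/T$ exists. Long-run distortion at most $J+\varepsilon$ is achieved by encoders and a receiver that are finite automata, clocks included.*

**Theorem 2 (sharp rate).** *Suppose each $P_a$ is strictly positive or is a product of irreducible aperiodic kernels. Suppose also that either $A$ is constant, or the encoders observe $A$ and the channel is noiseless. Allow any receiver architecture and a time-varying distortion.*

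*(a) $B(\varepsilon)\le C/\varepsilon$ for $0<\varepsilon\le1$.*

*(b) If $A$ is constant and the distortion is time-invariant, then $|V_T-TJ|\le C$. If all transition probabilities are at least $p$, one can take $C=1/p$.*

*(c) Some system in this class has $B(\varepsilon)\ge 2^{-15}/\varepsilon-5$. It has two encoders satisfying A1, noiseless channels, and one bit of coupled receiver memory. In a variant of it, exact optimality requires $\Omega(T)$ bits.*

The next theorem replaces the infinite-dimensional statistic of [1, Theorem 5] by a logarithmic number of bits.

**Theorem 3.** *Assume A1, a noiseless channel and a perfect receiver. For $0<\varepsilon\le\frac12$ there is $B\le C\log(1/\varepsilon)$ such that*
$$V_T^B\le V_T+\varepsilon T+C\log(1/\varepsilon)\qquad\text{for all }T.$$
*In particular, $O(\log T)$ bits give total excess distortion $O(\log T)$.*

**Theorem 4 (general sources).** *The following hold with two encoders, no hidden coordinate $X^0$, noiseless channels, and any receiver architecture.*

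*(a) Some system has $V_T=0$ and $V_T^B\ge2^{-29}(T-B-2)$ for all $B,T$. In it, encoder 2 observes two data bits and an i.i.d. control symbol at each step. In every optimal code, its state at time $s\le T/2$ determines all $2s$ data bits seen so far.*

*(b) There are an absolute constant $c>0$ and a computable family of systems with stationary sources such that each has either $V_T=O(1)$ or $V_T\ge cT$ for all $T$, and it is undecidable which.*

**Scope.** Unlike [1], the positive results concern near-optimal codes and assume a time-homogeneous source. Theorems 2(c) and 4(a) show that exact optimality can force an encoder to store a constant fraction of its past as soon as A2 or A1, respectively, is dropped.

For a stationary source, restarting a good block code already gives bounded memory, without a rate (compare [8]). The difficulty in Theorem 1 is the arbitrary initial law, and Theorem 4(a) shows that this difficulty is real. I do not know whether Theorem 2(a) remains sharp when $A$ is constant.

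## 2. Proof of Theorem 1

The start of the source path may carry information about $A$ that never recurs. Each encoder will therefore store an initial segment and, in every later block, splice it onto its live observations. This is Doeblin's coupling, carried out separately by each encoder. Separate splicing disturbs the joint law, but we show that the disturbance is almost undetectable when its position is random.

Let $p$ be the smallest positive entry of any $P_a$. Choose a common multiple $d$ of the periods of all recurrent classes. Take $d$ so large that $P_a^d(x,x')>0$ whenever $x,x'$ lie in the same cyclic subclass of a recurrent class of $P_a$. These entries are then at least $p^d$.

Let $k$ be a multiple of $d$, let $m=(N+1)k$, and let $u\ge m$ be a multiple of $d$. Fix $\tau\in\{k,2k,\dots,Nk\}$. For $i=0,\dots,n$, let $\sigma_i$ be the first $s\in[\tau,\tau+k]$ with $X^i_s=X^i_{u+s}$. If there is none, put $\sigma_i=\tau+k$. Define
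$$\tilde X^i_s=\begin{cases}X^i_s,&s\le\sigma_i,\\ X^i_{u+s},&s>\sigma_i.\end{cases}$$

**Lemma 5.** *For every $\delta>0$ there are $k,N$ with the following property. If $\tau$ is uniform and independent of the source, then for all such $u$ and all $L\ge m$, the laws of $(A,\tilde X_{1:L})$ and $(A,X_{1:L})$ are within $\delta$ in total variation.*

*Proof.* First fix $\tau$. Let $E_\tau$ be the event that every coordinate finds a match in $[\tau,\tau+k]$.

If $X_k$ is recurrent, then $X_s$ and $X_{u+s}$ lie in the same cyclic subclass for all $s\ge k$. Take $s=\tau+jd$ with $0\le j<k/d$, and condition on $A$ and the history up to time $u+s$. Then $X_{s+d}$ is already determined, and $X_{u+s+d}$ equals it with probability at least $p^d$. A match of the whole state is a match of every coordinate. Hence
$$\Pr(E_\tau^c)\le\eta_k:=\Pr(X_k\text{ is transient})+(1-p^d)^{k/d},$$
and $\eta_k\to0$ as $k\to\infty$.

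On $E_\tau$, each $\tilde X^i$ is a walk in $G^i_A$. By product support, every transition of $\tilde X$ has positive probability under $P_A$. Also $\tilde X_s=X_s$ for $s\le\tau$, and $\tilde X_s=X_{u+s}$ for $s\ge\tau+k$. The Markov property at times $\tau$ and $u+\tau+k$ gives
$$\Pr(A=a,\tilde X_{1:L}=x_{1:L},E_\tau)=\Pr(a,x_{1:\tau})\;q_\tau(x_{\tau+1:\tau+k}\mid a,x_\tau)\prod_{s=\tau+k}^{L-1}P_a(x_s,x_{s+1}),$$
where $q_\tau$ is a sub-probability kernel supported on paths of positive probability. Relative to the law of $(A,X_{1:L})$, this measure has density
$$R_\tau=\frac{q_\tau(X_{\tau+1:\tau+k}\mid A,X_\tau)}{\prod_{s=\tau}^{\tau+k-1}P_A(X_s,X_{s+1})}\in[0,p^{-k}].$$

Put $\bar R_\tau=\mathbb E[R_\tau\mid A,X_{1:\tau}]$. Then $\bar R_\tau\le1$ and $\mathbb E\bar R_\tau\ge1-\eta_k$. Since $R_\tau$ is a function of $(A,X_{1:\tau+k})$, the variables $R_\tau-\bar R_\tau$ for $\tau=k,\dots,Nk$ are martingale differences, and so are orthogonal. The average $R=N^{-1}\sum_\tau R_\tau$ therefore satisfies
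$$\mathbb E|1-R|\le\eta_k+p^{-k}/\sqrt N .$$

With $\tau$ uniform, the law of $(A,\tilde X_{1:L})$ dominates the measure with density $R$. The total variation distance is thus at most $\mathbb E(1-R)^+$. Choose $k$ large, and then $N$. ∎

*Proof of Theorem 1.* Let $J=\liminf V_T/T$. Fix $\delta>0$ and take $k,N,m$ from Lemma 5. Since $V_T$ is nondecreasing, some multiple $L$ of $d$ satisfies $L\ge\max(m,m/\delta)$ and $V_L\le(J+\delta)L$. Fix an optimal code of length $L$.

In the first block of $L$ steps, run this code, and let encoder $i$ store $X^i_{1:m}$ permanently. In each later block $(u,u+L]$, the receiver discards its memory and restarts the code. Encoder $i$ also restarts, but uses $\tilde X^i$ as its input. It can compute $\tilde X^i_s$ at time $u+s$ from its own observations.

By Lemma 5, the block's expected distortion measured against $(A,\tilde X)$ is at most $V_L+\delta L$. The live source agrees with $\tilde X$ after the first $m$ steps of the block. So the true cost of each block, averaged over $\tau$, is at most $(J+3\delta)L$.

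For each fixed $\tau$, the encoders and receiver are finite automata. The whole system is then a finite Markov chain, so its average distortion converges. For some $\tau$ the limit is at most $J+3\delta$. As $\delta$ is arbitrary, $V_T/T\to J$.

For all $T$ beyond some $T_0$, this code costs at most $V_T+5\delta T$. For $T\le T_0$, the encoders can store everything and use an optimal code. Hence $B(5\delta)<\infty$. ∎

## 3. Proof of Theorem 2

### 3.1 The upper bound

Fix an optimal code for horizon $T$ and an integer $L>\log_2|\mathcal A|$. We cut time into blocks, working backwards from $T$.

Suppose the current right endpoint is $e>3L$. A *history* at time $t$ lists the source states and channel outputs up to $t$. Let $v_t(a)$ be the least conditional expected distortion of our code on $(t,e]$, over histories at time $t$ that have positive probability given $A=a$. Put $v_t=\mathbb E\,v_t(A)$.

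The differences $v_t-v_{t+1}$ for $e-2L\le t<e-L$ sum to at most $2L$. So some $t$ in this range satisfies
$$v_t-v_{t+1}\le2. \tag{1}$$
Make $(t,e]$ a block, and repeat with right endpoint $t$. Once $e\le3L$, use the original code on $[1,e]$. There are at most $T/L$ cuts. If there is a cut, every block has length between $L$ and $3L$.

For a block $(t,e]$, let $h_a$ be a history attaining $v_t(a)$. Given $A=a$, all parties will continue the original code as though the history had been $h_a$.

The receiver needs the memory contents belonging to $h_a$. If $A$ is constant, these are built into its rules. Otherwise we give up the last $\lceil\log_2|\mathcal A|\rceil$ steps of the preceding block. Each register must receive one of at most $|\mathcal A|$ distinct values. An encoder sends the index of that value in binary, and the register accumulates it. The partial sums fit because they never exceed the index. A perfect receiver is simply sent $a$.

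Let $x$ be the last source state in $h_a$. There are two cases.

*Case 1: all entries of $P_a$ are at least $p>0$.* Feed the live source to the code. Let $\phi(x')$ be the expected cost of the block when its first source state is $x'$. Every $x'$ can follow $h_a$, so
$$\phi(x')\ge v_{t+1}(a),\qquad \sum_{x'}P_a(x,x')\phi(x')=v_t(a).$$
It follows that, for every $x'$,
$$\phi(x')\le v_{t+1}(a)+\frac{v_t(a)-v_{t+1}(a)}{p}. \tag{2}$$

*Case 2: $P_a$ is a product of irreducible aperiodic kernels.* We apply the simulation argument of [3] to each coordinate. Start an independent auxiliary chain at $x^i$, follow it until it meets the live coordinate, and follow the live coordinate afterwards. The resulting joint path is exactly a $P_a$-chain started at $x$. Feed it to the code. It differs from the live source for at most $C$ steps in expectation, so the block costs at most $v_t(a)+C$.

Distortion is nonnegative, so $v_t(a)\ge v_{t+1}(a)$ for each $a$. Averaging over $a$ and using (1), the block costs at most $v_t+C$. The original code costs at least $v_t$ on it. The total loss is therefore at most $CT/L$. Each encoder stores only the current block, which takes $O(L)$ bits. Taking $L$ of order $1/\varepsilon$ proves (a).

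For (b), let $u_T$ be the least cost of $T$ steps over all codes and all initial laws of the form $P(x,\cdot)$. Then $u_{T-1}\le u_T\le u_{T-1}+1$. Given any nonempty history, the next $j$ steps of any code cost at least $u_j$. Hence $V_T\ge u_{T-1}$ and $TJ\ge u_T\ge u_{T-1}$.

Now take a code attaining $u_T$. In Case 1, the argument for (2) shows that it costs at most $u_{T-1}+1/p$ whatever the first source state is. In Case 2, the simulation gives cost at most $u_{T-1}+C$. Using this code once bounds $V_T$, and repeating it bounds $TJ$. So both numbers lie in an interval of length $1/p$ or $C$, respectively. ∎

### 3.2 The lower bound

We use a standard form of Lindsey's lemma (see [9]).

**Lemma 6.** *Let $x,y$ be independent and uniform in $\mathbb F_2^L$. If the bit $f(x,y)$ depends on $x$ only through a statistic with at most $2^{L-2}$ values, then $\Pr(f\ne\langle x,y\rangle)\ge\frac14$.*

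*Proof.* For each level set $S$ of the statistic, Parseval's identity gives
$$\mathbb E_y\big|\mathbb E_x 1_S(x)(-1)^{\langle x,y\rangle}\big|\le(2^{-L}\Pr(S))^{1/2}.$$
Summing over $S$ and applying Cauchy–Schwarz gives $|\mathbb E(-1)^{f+\langle x,y\rangle}|\le\frac12$. ∎

We force the receiver to accumulate an inner product that the encoders must later cancel. The idea is the "uncomputing" of reversible computation [10].

**The system.** The variable $A$ is uniform on $\{\text{test},\text{play}\}$, and both encoders see it. Let $\mathcal Z^1=\mathbb F_2^2$ and $\mathcal Z^2=\mathbb F_2$. The letters $U_t=(r_t,x_t,y_t)$ are i.i.d. and uniform in $\mathbb F_2^3$. The observation $X^1_t$ consists of the last three pairs $(r,x)$, and $X^2_t$ of the last three bits $y$. These are independent irreducible aperiodic chains.

The receiver has one bit of memory. It outputs a bit $\hat m_t$ and a letter $\hat u_t=(\hat r_t,\hat x_t,\hat y_t)$. Define
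$$\lambda(m;r,x,y)=\begin{cases}x,&r=1,\\ m+xy,&r=0.\end{cases}$$
The distortion is 0 when the following requirements hold, and 1 otherwise.

- *Test mode.* We require $\hat u_t=U_t$. If $t\ge3$ and $r_{t-2}=1$, we also require $\hat m_t=\lambda(x_{t-2};U_{t-1})$.
- *Play mode.* Time is divided into cycles of length $2L+1$, for $L=1,2,3,\dots$. In the first $L$ steps of a cycle we require $\hat u_t=(0,x_t,y_t)$. In the next $L$ steps we require $\hat r_t=0$. In the last step we require $\hat m_t=0$.

Here $V_T=0$. The receiver starts with $M_0=0$, outputs $(M_{t-1},Z_t)$, and sets $M_t=\lambda(M_{t-1};Z_t)$. In test mode the encoders send $U_t$. In play mode they send the first $L$ letters $(0,x_t,y_t)$, send the same $L$ letters again, and then send zero.

**Claim.** *With $B$-bit encoders, every cycle with $L\ge B+4$ costs at least $2^{-13}$.*

Suppose such a cycle costs less, and let $t$ be any of its steps except the last. In test mode, an error at $t$ or $t+1$ has probability less than $2^{-12}$. The window $U_{t-2:t+1}$ has $2^{12}$ equally likely values. So we can fix the earlier letters in such a way that no window gives an error at $t$ or $t+1$. Consider windows with $r_{t-2}=1$.

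For fixed $U_{t-2},U_{t-1}$, the receiver recovers all eight values of $U_t$. Each encoder therefore maps its part of $U_t$ bijectively onto $\mathcal Z^i$, and the receiver inverts these two bijections. We deduce three properties of the receiver's rules.

1. *The output $\hat m_t$ is a function of $M_{t-1}$ alone.* Take $r_{t-1}=1$. Then $\hat m_t=x_{t-1}$ for every $Z_t$. So the two values of $x_{t-1}$ produce the two memory values, and each memory value determines $\hat m_t$.

2. *The output $\hat u_t$ is a function of $Z_t$ alone.* With $r_{t-1}=1$, changing $x_{t-1}$ changes $M_{t-1}$ but not encoder 2's bijection. With $(r_{t-1},x_{t-1})=(0,1)$, changing $y_{t-1}$ changes the required $\hat m_t$, hence $M_{t-1}$, but not encoder 1's bijection. So both memory values use the same inverse maps.

3. *We always have $\hat m_{t+1}=\lambda(\hat m_t;\hat u_t)$.* This holds on all windows with $r_{t-1}=1$. Both sides are functions of $(M_{t-1},Z_t,Z_{t+1})$. These windows produce every such triple, because the bijection argument also applies at time $t+1$.

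The receiver uses the same rules in play mode. Number the steps of the cycle $1,\dots,2L+1$. By property 3, an error-free cycle in play mode has
$$\sum_{t=1}^Lx_ty_t=\hat m_1+\sum_{t=L+1}^{2L}\hat x_t\hat y_t. \tag{3}$$

Fix all source bits except $x_{1:L}$ and $y_{1:L}$. By property 1, $\hat m_1$ is a constant. By property 2, the last sum depends on $x_{1:L}$ only through $(S^1_L,x_{L-1},x_L)$, which has at most $2^{B+2}\le2^{L-2}$ values. By Lemma 6, (3) fails with probability at least $\frac14$. The cycle then costs at least $\frac18$, a contradiction. This proves the claim.

Let $K=2(B+4)$. The first $K$ cycles occupy $T=K(K+2)$ steps, and the claim applies to at least half of them. Hence $V_T^B/T\ge2^{-15}/(B+5)$, which gives the bound on $B(\varepsilon)$. If the cycles instead have $L=1,2,4,8,\dots$, the claim shows that zero distortion needs $B=\Omega(T)$. ∎

## 4. Proof of Theorem 3

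It suffices to obtain a loss of $C\varepsilon T+C\log(1/\varepsilon)$ and then rescale $\varepsilon$.

**Step 1: learning the local dynamics.** Call a recurrent class of one of the local kernels $P^i_a$, together with the kernel restricted to it, a *regime*. There are finitely many regimes, and distinct regimes have distinct stationary laws for a consecutive pair of states. Absorption times have geometric tails. Empirical pair frequencies in a finite irreducible chain have exponentially small deviation probabilities.

So, from $H^i=X^i_{1:m}$ with $m=\lceil C\log(1/\varepsilon)\rceil$, encoder $i$ can name the regime it is in with probability at least $1-\varepsilon$. Call its guess $Q^i$. If the guess does not contain $X^i_m$, replace it by the chain that stays at $X^i_m$.

Define an ideal source that agrees with the real one up to time $m$, after which the coordinates evolve independently under the kernels $Q^i$. The two sources can be coupled to agree forever with probability at least $1-n\varepsilon$. It therefore suffices to treat the ideal source.

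Let $m'=O(m)$ be large enough that each $H^i$ can be sent during $(m,m']$. Ignore the distortion up to time $m'$, and for now give the receiver all the $H^i$. Both changes can only lower the optimum. We replace the encoders of an optimal code one at a time.

**Step 2: reduction to one encoder.** Fix the other encoders and condition on $H^1=h$. Write $Q=Q^1$. The future of $X^1$ is independent of $A$ and of the other encoders' observations.

Regard a reproduction symbol at time $t$ as a map from the receiver's other data to $\hat X_t$, and average the distortion over $A$ and the other sources. This gives a one-encoder problem with time-varying distortion in $[0,1]$.

Let $W_t(\beta)$ be its optimal cost from time $t$ on, when $X^1_t$ has law $\beta$. The theorem of Walrand and Varaiya [11] gives the recursion
$$W_t(\beta)=\min_{q:\mathcal X^1\to\mathcal Z^1}\mathbb E\big[c_t(\pi)+W_{t+1}(\pi Q)\big],\qquad W_{T+1}=0. \tag{4}$$
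Here $\pi$ is the posterior of $X^1_t$ given $q(X^1_t)$, and $c_t(\pi)$ is the least expected distortion under $\pi$.

If $\beta,\beta'$ are supported on the same cyclic subclass of $Q$, then
$$|W_t(\beta)-W_t(\beta')|\le C\|\beta-\beta'\|_{\rm TV}. \tag{5}$$
Indeed, as in [3], the encoder can draw a surrogate state with law $\beta'$ that is maximally coupled to the true state. The surrogate moves independently while it differs from the true state, and copies it once they meet. The expected meeting time is at most $C$. Encoding the surrogate optimally proves (5).

Revealing $X^1_{1:m'}$ to the receiver and applying (5) shows that the existing encoder costs at least $W_{m'+1}(\beta)-C$, for any $\beta$ on the cyclic subclass occupied at time $m'+1$.

**Step 3: rounding.** Quantized beliefs are used in [4]. Here we also perturb the encoded state, so that the quantized belief is exactly correct.

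For each cyclic subclass, choose an $\varepsilon$-net of its distributions with at most $(C/\varepsilon)^{|\mathcal X^1|}$ points. The new encoder sends $H^1$ during $(m,m']$. After that it maintains a net point $\beta_t$ and a surrogate $\tilde X_t$ whose law, given its past messages, is $\beta_t$. It starts from any net point on the correct cyclic subclass. At each step it does the following.

1. It sends $q(\tilde X_t)$, where $q$ attains (4) at $\beta_t$. Let $\pi_t$ be the resulting posterior.
2. It advances the surrogate by the coupling used for (5). The surrogate now has conditional law $\pi_tQ$.
3. It takes a nearest net point $\beta_{t+1}$ to $\pi_tQ$, and changes the surrogate by a maximal coupling so that its law is $\beta_{t+1}$.

The receiver can compute $\beta_t$ and $\pi_t$. By (4) and (5),
$$\mathbb E\,c_t(\pi_t)\le\mathbb E\,W_t(\beta_t)-\mathbb E\,W_{t+1}(\beta_{t+1})+C\varepsilon .$$
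So the cost measured against the surrogate is at most $W_{m'+1}(\beta_{m'+1})+C\varepsilon T$.

The third operation changes the surrogate with probability at most $\varepsilon$. Each change starts a disagreement with the true state of expected length at most $C$, and the same holds for the initial draw. The replacement therefore loses at most $C(1+\varepsilon T)$.

Fix the randomness and repeat for the other encoders. The receiver now learns the $H^i$ from the messages, so it no longer needs to be given them. Each encoder stores $H^i$, a net point and two source states, which is $O(\log(1/\varepsilon))$ bits. ∎

## 5. Proof of Theorem 4

We embed a two-prover consistency test [12] in the source. The test uses linearity testing [13] and, in part (b), a product check like that of the Hadamard-code PCP [14]. Since the receiver cooperates with the encoders, a control symbol is needed to make it report their answers faithfully.

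### 5.1 The construction

Let $x,x',y,y'$ be binary sequences indexed by $\mathbb Z$. In the *stationary* version all bits are independent and uniform. In the *started* version the bits at times $t\le0$ are set to zero. Let $(Dx)_t=x_{t-1}$, and let $e$ be the sequence equal to 1 at time 1 and 0 elsewhere. Define eight queries:
$$q_1=(x,y),\quad q_2=(x',y),\quad q_3=(x+x',y),\quad q_4=(x,y'),\quad q_5=(x,y+y'),$$
$$q_6=(Dx,y),\quad q_7=(x,Dy),\quad q_8=\begin{cases}(x,y+e)&\text{(started)},\\(y,x)&\text{(stationary)}.\end{cases}$$

Fix $k,w\ge1$. Let $\mathcal E$ be a finite list of polynomial equations over $\mathbb F_2$. Its variables are the coordinates of $\alpha_1,\dots,\alpha_8\in\mathbb F_2^k$ and the bits of the four sequences at times $t-w,\dots,t$. We assume that $\mathcal E$ includes
$$\alpha_1+\alpha_2=\alpha_3,\qquad\alpha_1+\alpha_4=\alpha_5, \tag{6}$$
and that each equation has degree at most 4 when the coordinates of the $\alpha_j$ are given degree 2.

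Let $\mathcal Z^1=(\mathbb F_2^k)^8$ and $\mathcal Z^2=\mathbb F_2^k$. Let $A$ be uniform on $\{1,\dots,8\}$. Let the control symbols $U_t=(U^1_t,U^2_t)$ be i.i.d. and uniform on $(\mathcal Z^1\times\mathcal Z^2)\cup\{(*,*)\}$. The sequences, $A$ and the control symbols are independent. At time $t$:

- Encoder 1 observes $U^1_t$ and the bits of the four sequences at times $t-w,\dots,t$. In the started version it also observes $e_t$.
- Encoder 2 observes $U^2_t$ and two data bits, namely the value of $q_A$ at time $t$.

Given $A$, the pair of observations is a finite time-homogeneous Markov chain.

The receiver outputs $(\alpha,\beta)\in\mathcal Z^1\times\mathcal Z^2$. Call this pair *accepted* if $\alpha$ satisfies $\mathcal E$ and $\beta=\alpha_A$. When $U_t\ne(*,*)$, the output must equal $U_t$. When $U_t=(*,*)$, it must be accepted. The distortion is 0 if the requirement is met, and 1 otherwise.

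A *$t$-solution* is a bilinear map $F:\mathbb F_2^t\times\mathbb F_2^t\to\mathbb F_2^k$ such that the values $\alpha_j=F(q_j)$ satisfy $\mathcal E$ for all values of the sequences. Here each query is restricted to times $1,\dots,t$.

If a $t$-solution exists, zero distortion is achievable at time $t$ with no receiver memory. The receiver outputs $Z_t$. The encoders forward their control symbols, except that on $*$ they send $(F(q_j))_{j\le 8}$ and $F(q_A)$ respectively. The next lemma is a robust converse.

**Lemma 7.** *Suppose a code has expected distortion less than $c_k=2^{-9k-20}$ at time $t$. Then there are a $t$-solution $F$ and a function $f$ that differs from $F$ on less than a quarter of all inputs. For some fixed value of $U_{1:t-1}$, the value of $f$ on encoder 2's data is determined by $S^2_{t-1}$ and the two current data bits. If the distortion is zero, this holds with $f=F$ for every value of $U_{1:t-1}$.*

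*Proof. Extracting local answers.* Given its state and the rest of its current observation, encoder $i$ applies some map $\kappa_i:\mathcal Z^i\cup\{*\}\to\mathcal Z^i$ to $U^i_t$. Define its *answer* to be the first $u\in\mathcal Z^i$ with $\kappa_i(u)=\kappa_i(*)$, or 0 if there is none.

Condition on $A$, the sequences and $U_{1:t-1}$. This fixes both maps and the receiver's memory. Suppose no value of $U_t$ causes an error. Then each $\kappa_i$ is a bijection on $\mathcal Z^i$, and the receiver inverts both. On $(*,*)$ it therefore outputs the two answers, so they are accepted.

Thus, whenever the answers are not accepted, at least one of the $2^{9k}+1$ values of $U_t$ causes an error. Fix $U_{1:t-1}$ so that the answers are rejected with probability less than $(2^{9k}+1)c_k$.

Encoder 2's answer is now $f(q_A)$ for a single function $f$, and encoder 1's answer does not depend on $A$. If $(f(q_j))_{j\le8}$ violates $\mathcal E$, at least one value of $A$ leads to rejection. The probability $\gamma$ of such a violation therefore satisfies
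$$\gamma<8(2^{9k}+1)c_k\le2^{-16}.$$

*Bilinearity.* The Blum–Luby–Rubinfeld theorem [13] says that if a map $g$ between finite abelian groups has $\Pr[g(u)+g(v)\ne g(u+v)]=\delta<\frac16$, then $g$ differs from a homomorphism on at most a $2\delta$ fraction of inputs. In particular, the fraction is at most $6\delta$ for every $\delta$.

Apply this to $f(\cdot,y)$ for each $y$, using the first equation of (6). We obtain linear maps $\ell_y$ with $\Pr[f(x,y)\ne\ell_y(x)]\le6\gamma$. The second equation of (6) then gives
$$\Pr[(\ell_y+\ell_{y'}+\ell_{y+y'})(x)\ne0]\le19\gamma .$$
A nonzero linear map is nonzero on at least half of its inputs, so $\Pr[\ell_y+\ell_{y'}\ne\ell_{y+y'}]\le38\gamma$. Applying the theorem to $y\mapsto\ell_y$ gives a bilinear $F$ with
$$\Pr[f\ne F]\le6\gamma+228\gamma=234\gamma<\tfrac14 .$$

*Exactness.* Each query has density at most 2 relative to the uniform law. So $(F(q_j))_{j\le8}$ violates $\mathcal E$ with probability at most $\gamma+16\cdot234\gamma<\frac1{16}$.

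After substituting $F$, each equation is a polynomial of degree at most 4 in independent uniform bits. Such a polynomial either vanishes everywhere or is nonzero with probability at least $\frac1{16}$. Hence $F$ is a $t$-solution.

Finally, if the distortion is zero, then $\gamma=0$ for every value of $U_{1:t-1}$, and so $f=F$. ∎

### 5.2 Proof of Theorem 4(a)

Use the started version with $k=w=1$. Let $\mathcal E$ consist of (6) together with
$$\alpha_6=\alpha_7,\qquad\alpha_1+\alpha_8=x_t .$$
A bilinear form $F$ is a $t$-solution exactly when $F(Dx,y)=F(x,Dy)$ and $F(x,e)=x_t$. These identities give $F(x,D^{j-1}e)=F(D^{j-1}x,e)=x_{t+1-j}$. Therefore
$$F(x,y)=\sum_{j=1}^t x_{t+1-j}\,y_j. \tag{7}$$
Conversely, (7) satisfies both identities. It is the unique $t$-solution, and so $V_T=0$.

Let $s=\lfloor t/2\rfloor$. If $t$ is odd, condition on the two data bits at time $s+1$. Up to a constant and a reordering of coordinates, (7) is the inner product of the first $2s$ data bits with the last $2s$.

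With $B$-bit encoders, the function $f$ of Lemma 7 depends on the first $2s$ bits only through $S^2_s$. If $t\ge B+3$, then $B\le2s-2$, and Lemma 6 gives $\Pr[f\ne F]\ge\frac14$. By Lemma 7, every such time costs at least $c_1=2^{-29}$. This proves the bound on $V^B_T$.

In a zero-distortion code, encoder 2's answer at time $2s$ equals (7) for every control history. Different values of the first $2s$ data bits give different functions of the last $2s$. They must therefore lead to different states at time $s$. ∎

### 5.3 Proof of Theorem 4(b)

Demeyer [15] proved that every recursively enumerable subset of $\mathbb F_q[\xi]$ is Diophantine over $\mathbb F_q[\xi]$. That is, it is a projection of the solution set of polynomial equations with coefficients in that ring.

Take an undecidable recursively enumerable set $\mathcal H\subset\mathbb F_2[\xi]$. After introducing auxiliary unknowns, we obtain a fixed finite system of equations of the forms
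$$p_i+p_j=p_l,\qquad p_ip_j=p_l,\qquad p_i=g\quad(g\in\mathbb F_2[\xi]\text{ given}),$$
such that $h\in\mathcal H$ if and only if the system is solvable with the added equation $p_1=h$.

Use the stationary version. For $p=\sum_b p^{(b)}\xi^b$, write $p[x]=\sum_bp^{(b)}x_{t-b}$. Let $F$ have one coordinate $F_i$ for each unknown, and one further coordinate $R$ for each product equation. Thus $k$ does not depend on $h$. Take $w$ larger than the degrees of all the constants, including $h$.

Besides (6), let $\mathcal E$ contain the following equations, written with $F(q_j)$ in place of $\alpha_j$.

| For each | Equation |
|---|---|
| unknown $p_i$ | $(1+y_t)F_i(x,y)=0$ |
| $p_i+p_j=p_l$ | $F_i(x,y)+F_j(x,y)=F_l(x,y)$ |
| $p_i=g$ | $F_i(x,y)=g[x]\,y_t$ |
| $p_ip_j=p_l$ | $F_i(x,y)F_j(y,x)=x_ty_t\big(F_l(x,y)+R(Dx,y)+R(x,Dy)\big)$ |

All of these meet the degree condition. The first row says exactly that $F_i(x,y)=p_i[x]\,y_t$ for a polynomial $p_i$ of degree less than $t$. The next two rows then express the corresponding polynomial equations.

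The last row says that the bilinear form
$$p_i[x]\,p_j[y]+p_l[x]\,y_t+R(Dx,y)+R(x,Dy)$$
vanishes whenever $x_t=y_t=1$. The vectors with $x_t=1$ span the whole space, and likewise for $y$, so this means that the form is zero. Identifying $x_{t-a}y_{t-b}$ with the monomial $\xi^a\zeta^b$, the condition becomes
$$p_i(\xi)p_j(\zeta)+p_l(\xi)=(\xi+\zeta)R(\xi,\zeta).$$
Setting $\zeta=\xi$ gives $p_ip_j=p_l$. Conversely, if $p_ip_j=p_l$, the left side is divisible by $\xi+\zeta$, so a polynomial $R$ exists.

Thus, if $h\in\mathcal H$, a $t$-solution exists for all large $t$, and $V_T=O(1)$. If $h\notin\mathcal H$, no $t$-solution exists for any $t$, and Lemma 7 gives $V_T\ge c_kT$. The coding system is computable from $h$, and $c_k$ does not depend on $h$. ∎
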